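\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}

\title{Permutable Quasiregular Maps and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30C65, 30D05}

\begin{document}

\begin{abstract}
Tsantaris proved that two commuting quasiregular maps of transcendental type
in $\R^d$ share their Julia set whenever the fast escaping set of each lies in
its Julia set. We give a short proof of this theorem, based on the maximum
principle and the compactness of a sphere. It uses no distortion estimates and
none of the known theorems on the structure of the fast escaping set.
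\end{abstract}

\maketitle

\section{Introduction and Results}

In the iteration theory founded by Fatou and Julia, the chaotic behaviour of a
holomorphic map $f$ takes place on its \textit{Julia set} $\J(f)$, the set
where the iterates $f^n$ fail to form a normal family. Maps $f$ and $g$ with
\[
f\circ g=g\circ f
\]
are said to \textit{commute}, or to be \textit{permutable}. Fatou \cite{Fatou}
and Julia \cite{Julia} showed that commuting rational functions of degree at
least two have a common Julia set. Baker \cite{Baker} asked whether this
remains true for transcendental entire functions. To our knowledge the
question is still open; see \cite{Kumar} for a recent survey. Bergweiler and
Hinkkanen introduced the \textit{fast escaping set} $\A(f)$ and gave the
following partial answer.

\begin{theorem}[{\cite[Theorem 2]{BH}}]\label{thm:BH}
Two commuting transcendental entire functions $f$ and $g$ have the same Julia
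set provided that $\A(f)\subset\J(f)$ and $\A(g)\subset\J(g)$.
\end{theorem}

The hypothesis was later weakened by Benini, Rippon and Stallard \cite{BRS},
and Ferreira \cite{Ferreira} treated meromorphic functions with finitely many
poles. In higher dimensions the role of entire functions is played by
quasiregular maps. Their Julia sets were defined in \cite{Berg,BN} and their
fast escaping sets in \cite{BDF} (section 2 recalls the definitions).
Tsantaris carried Theorem \ref{thm:BH} over to this setting.

\begin{theorem}[{\cite[Theorem 1.2]{Ts}}]\label{thm:main}
Suppose that $f,g:\R^d\to\R^d$, $d\geq2$, are commuting quasiregular maps of
transcendental type. If $\A(f)\subset\J(f)$ and $\A(g)\subset\J(g)$, then
$\J(f)=\J(g)$.
\end{theorem}

The proof in \cite{Ts} shows that $\J(f)$ is completely invariant under $g$
and has positive capacity. Forward invariance comes from the $K_I$-inequality
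and Rickman's version of Picard's theorem. Backward invariance comes from the
behaviour of topological hulls under open maps \cite[Proposition 2.4]{BDF} and
the inclusion $\J(f)\subset\partial\A(f)$ \cite[Theorem 1.1]{BFN}. Positive
capacity comes from the theorem that $\A(f)$ is non-empty and has only
unbounded components \cite[Theorem 1.2]{BDF}.

The purpose of this paper is to prove Theorem \ref{thm:main} without any of
these results. Beyond the definitions we need two textbook facts: non-constant
quasiregular maps are open, and sets of capacity zero have Hausdorff dimension
zero. We obtain Theorem \ref{thm:main} at once from a one-sided statement, in
which $g$ may also be of polynomial type.

\begin{theorem}\label{thm:one}
Suppose that $f:\R^d\to\R^d$ is quasiregular of transcendental type. Then
$\J(g)\subset\overline{\A(f)}$ for every non-constant quasiregular map
$g:\R^d\to\R^d$ that commutes with $f$.
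\end{theorem}

The idea is as follows. Near any point $g^k(x)$ with $x\notin\A(f)$, the
iterates $f^m$ are eventually no larger than they are on a fixed ball $B$. By
the maximum principle such points cannot fill a sphere surrounding
$\overline B$. So the iterates of $g$ on the complement of $\overline{\A(f)}$
omit a point of every large sphere, which is too much to omit near a point of
$\J(g)$.

\smallskip
\textbf{Remark:} Lemma \ref{lem:bound} below is modelled on the inclusion
$g^{-1}(\A(f))\subset\A(f)$, due to Bergweiler and Hinkkanen
\cite[Theorem 5]{BH} in the plane and to Tsantaris \cite[Lemma 3.2]{Ts} in
space. The device of enclosing the image of a ball in a larger set and then
commuting the maps is theirs. Testing the definition of the Julia set against
a set of positive capacity is the method of \cite[Theorem 1.3]{BN} and
\cite[Theorem 1.1]{BFN}. For $g$ of transcendental type, Theorem
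\ref{thm:one} could also be deduced by this method from \cite[Lemma 3.2]{Ts}
and \cite[Theorem 1.2]{BDF}. Our contribution is the argument: a single
locally uniform bound on $|f^m|$ replaces both of those results, and with them
the topology of continua on which they rest.
\smallskip

Section 2 collects the definitions and the two facts just mentioned. Section 3
contains the proofs.

\section{Background on quasiregular maps and capacity}

Throughout, $d\geq2$ and $\N=\{1,2,\dots\}$. We write $B(0,r)$ for the open
ball and $S(r)$ for the sphere of radius $r$ about the origin. Our definitions
are those used in \cite{Ts}.

A continuous map $f:\R^d\to\R^d$ in the Sobolev space $W^1_{d,loc}(\R^d)$ is
\textit{quasiregular} if $|Df|^d\leq KJ_f$ almost everywhere for some constant
$K\geq 1$, where $J_f$ is the Jacobian determinant. It is of
\textit{transcendental type} if it has no limit, finite or infinite, at
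$\infty$, and of \textit{polynomial type} if it tends to $\infty$ there. By
Reshetnyak's theorem \cite[Theorem I.4.1]{Rickman}, a non-constant
quasiregular map is open. Hence so is any composition of such maps.

A compact set $C\subset\R^d$ has \textit{capacity zero} if, for a bounded open
set $G\supset C$,
\[
\inf\Big\{\int_G|\nabla u|^d\,dm\;:\;u\in C_0^\infty(G),\ u\geq0,\
u|_C\geq1\Big\}=0.
\]
For a general set $E$ we write $\capac E=0$ if all compact subsets of $E$ have
capacity zero, and $\capac E>0$ otherwise. A compact set of capacity zero has
Hausdorff dimension zero \cite[VII.1.15]{Rickman}. Consequently, for any
$R>0$,
\begin{equation}\label{eq:cap}
\text{a closed set $E$ that meets $S(r)$ for every $r>R$ has $\capac E>0$.}
\end{equation}
Indeed, the Lipschitz map $x\mapsto|x|$ sends the compact set
$\{x\in E:R+1\leq|x|\leq R+2\}$ onto an interval, so this set has dimension at
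least one.

The \textit{Julia set} $\J(f)$ of a quasiregular map $f:\R^d\to\R^d$ consists
of the points $x$ such that
\[
\capac\Big(\R^d\setminus\bigcup_{k=1}^\infty f^k(U)\Big)=0
\]
for all neighbourhoods $U$ of $x$. It is closed, because an open set $U$ for
which this fails contains no point of $\J(f)$.

The \textit{topological hull} $T(X)$ of a bounded set $X\subset\R^d$ is
obtained by adding to $X$ all bounded components of $\R^d\setminus X$. For $f$
of transcendental type, the definition of the fast escaping set in \cite{BDF}
starts from a ball $B=B(0,R)$ so large that
\begin{equation}\label{eq:ball}
T(f^n(B))\supset B(0,r_n)\quad\text{for some sequence }r_n\to\infty.
\end{equation}
Every sufficiently large ball has this property \cite[Lemma 5.1]{BFLM}. The
\textit{fast escaping set} is then
\begin{equation}\label{eq:A}
\A(f)=\{x\in\R^d:\ \exists L\in\N\ \ \forall n\in\N,\ \
f^{n+L}(x)\notin T(f^n(B))\}.
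\end{equation}
We work with one such ball $B=B(0,R)$ from now on.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}

For a non-empty set $X\subset\R^d$ and a map $F:\R^d\to\R^d$, put
\[
M(X,F)=\sup_{x\in X}|F(x)|,\qquad\text{so that}\qquad M(G(X),F)=M(X,F\circ G).
\]
The first lemma records the two forms of the maximum principle that we use.

\begin{lemma}\label{lem:max}
Let $F:\R^d\to\R^d$ be continuous and open.
\begin{enumerate}
\item[(a)] If $r>R$, then $M(B,F)<M(S(r),F)$.
\item[(b)] If $X$ is non-empty, bounded and open, then $T(X)$ is open and
$M(T(X),F)=M(X,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F$ is open, $|F|$ has no local maximum. So its maximum over
$\overline{B(0,r)}$ is attained only on $S(r)$, which is disjoint from the
compact set $\overline B$. This gives (a).

For (b), the exterior of a ball containing $X$ is connected. Hence the closed
set $\R^d\setminus X$ has exactly one unbounded component $C$, which is closed
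and contains this exterior. Thus $T(X)=\R^d\setminus C$ is open and bounded.
Let $p$ maximize $|F|$ on $\overline{T(X)}$; it suffices to show that
$p\in\overline X$. If not, some open ball $D$ about $p$ avoids $X$ and so lies
in a single component of $\R^d\setminus X$. This component is not $C$, since
$D$ meets $T(X)$. Then $D\subset T(X)$ and $p$ is a local maximum of $|F|$,
which is impossible.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $f:\R^d\to\R^d$ be quasiregular of transcendental type and let
$h:\R^d\to\R^d$ be a continuous open map commuting with $f$. If
$x\notin\A(f)$, then $h(x)$ has an open neighbourhood $V$ such that
\[
M(V,f^m)\leq M(B,f^m)\quad\text{for all large }m.
\]
\end{lemma}

\begin{proof}
The set $h(B)$ is bounded, so by \eqref{eq:ball} there is an $L\in\N$ with
$h(B)\subset T(f^L(B))$. As $x\notin\A(f)$, by \eqref{eq:A} there is an
$n\in\N$ with $f^{n+L}(x)\in T(f^n(B))$. This hull is open by Lemma
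\ref{lem:max}(b), so
\[
V=\{h(v):f^{n+L}(v)\in T(f^n(B))\}
\]
is an open neighbourhood of $h(x)$. Let $m=j+n+L$ with $j\geq1$. Since
$f^m(h(v))=(h\circ f^j)(f^{n+L}(v))$, we have
\begin{align*}
M(V,f^m)&\leq M\big(T(f^n(B)),\,h\circ f^j\big)\\
&=M\big(f^n(B),\,h\circ f^j\big)
   &&\text{by Lemma \ref{lem:max}(b)}\\
&=M\big(h(B),\,f^{j+n}\big)
   &&\text{as $h$ commutes with $f$}\\
&\leq M\big(T(f^L(B)),\,f^{j+n}\big)
   &&\text{by the choice of $L$}\\
&=M\big(f^L(B),\,f^{j+n}\big)=M(B,f^m)
   &&\text{by Lemma \ref{lem:max}(b).}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Consider the open sets
\[
U=\R^d\setminus\overline{\A(f)}\qquad\text{and}\qquad
W=\bigcup_{k=1}^\infty g^k(U).
\]
By Lemma \ref{lem:bound}, applied with $h=g^k$, each point of $W$ has an open
neighbourhood on which $|f^m|\leq M(B,f^m)$ for all large $m$. If $W$
contained a sphere $S(r)$ with $r>R$, finitely many of these neighbourhoods
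would cover $S(r)$. We would then have $M(S(r),f^m)\leq M(B,f^m)$ for large
$m$, contrary to Lemma \ref{lem:max}(a).

So $\R^d\setminus W$ meets $S(r)$ for every $r>R$, and
$\capac(\R^d\setminus W)>0$ by \eqref{eq:cap}. Since $U$ is a neighbourhood of
each of its points, none of them lies in $\J(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\J(f)$ is closed and contains $\A(f)$, so Theorem \ref{thm:one} gives
$\J(g)\subset\overline{\A(f)}\subset\J(f)$. Interchanging $f$ and $g$ gives
the reverse inclusion.
\end{proof}

\end{document}
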